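\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\MD}{\mathcal{M}_{\mathrm{Dol}}}
\newcommand{\MB}{\mathcal{M}_{\mathrm{Betti}}}
\newcommand{\Hv}{H_{\mathrm{var}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[On P=W for $\SL_n$ in prime rank]{On P=W for $\SL_n$ in prime rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a prime. De Cataldo, Maulik, and Shen determined the perverse and weight filtrations on the variant cohomology of the $\SL_n$-moduli spaces of a curve of genus $g\geq 2$, and so reduced $P=W$ for $\SL_n$ to $P=W$ for $\GL_n$. We give a short proof of their theorem which uses neither topological mirror symmetry nor point counting.

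The main step shows that every variant class on the character variety is a sum of Gysin images from copies of $B^{2g-2}$, where $B\subset \SL_n$ is a Borel subgroup.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are defined over $\BC$.

Fix a smooth projective curve $C$ of genus $g\geq 2$, a rank $n\geq 2$, and a degree $d$ coprime to $n$. Non-abelian Hodge theory identifies the cohomology of the moduli space $\MD$ of Higgs bundles with that of the twisted character variety $\MB$. The $P=W$ conjecture of de Cataldo--Hausel--Migliorini \cite{dCHM} is the equality
\begin{equation}\label{PW}
P_iH^k(\MD,\BQ)=W_{2i}H^k(\MB,\BQ)=W_{2i+1}H^k(\MB,\BQ)
\end{equation}
between the perverse filtration of the Hitchin map and the weight filtration.

For $\GL_n$, it was proved in rank $2$ in \cite{dCHM}, in genus $2$ in \cite{dCMS1}, and in general in \cite{MS2,HMMS}. Our subject is the following theorem of de Cataldo--Maulik--Shen.

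\begin{thm}[\cite{dCMS2}]\label{thm0.1}
For $n$ prime, $P=W$ holds for $\SL_n$ if and only if it holds for $\GL_n$, with the same curve and degree. In particular, it holds for $\SL_n$ when $g=2$.
\end{thm}

By \cite{MS2,HMMS}, the last assertion now holds in every genus.

From here on, $\MD$ and $\MB$ denote the moduli spaces for $\SL_n$. They carry an action of $\Gamma=\mathrm{Pic}^0(C)[n]$. The invariant cohomology is the part seen by $\GL_n$. Its $\Gamma$-stable complement is the \emph{variant cohomology} $\Hv^*$, and Theorem \ref{thm0.1} comes down to the next statement.

\begin{thm}[\cite{dCMS2}]\label{thm0.2}
For $n$ prime and any $g\geq 2$, the equality \eqref{PW} holds on the variant cohomology.
\end{thm}

The main theorem of \cite{dCMS2} is more precise: on $\Hv^k$ each filtration has a single jump, at an explicit place. We state it as Theorem \ref{main} and reprove it in full. The new ingredient is a set of geometric generators.

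\begin{thm}\label{gen}
Let $n$ be prime, and let $B\subset\SL_n$ be the group of upper triangular matrices. There are finitely many proper morphisms
\[
f: B^{2g-2}\longrightarrow \MB
\]
such that $\Hv^*(\MB,\BQ)$ is contained in the sum of the images of the Gysin maps $f_*$.
\end{thm}

Since $B^{2g-2}$ has the cohomology of a torus, the weights can be read off at once. The Lefschetz property of a symplectic torus then gives an inequality between variant Betti numbers. Together with a support bound, this inequality determines the perverse filtration.

The proof in \cite{dCMS2} compares two generating series. One comes from the topological mirror symmetry conjecture of Hausel--Thaddeus \cite{HT}, proved by $p$-adic integration in \cite{GWZ} and later by endoscopy in \cite{MS1}. The other comes from point counts based on the character tables of $\GL_n(\mathbb{F}_q)$ and $\SL_n(\mathbb{F}_q)$ \cite{HRV,Mereb}. The comparison also uses results on tautological classes \cite{Markman,Shende} and two inductive numerical criteria. None of these is needed here. We keep the decomposition and relative hard Lefschetz theorems, and the Hausel--Pauly criterion for a Prym variety to be connected \cite{HP}. The other tools are the Bruhat decomposition, Goldman's symplectic form, and the action of the mapping class group on $H^1(C)$.

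Two recent preprints treat $P=W$ for $\SL_n$ in composite rank \cite{OA} and for generic character varieties of all reductive groups \cite{Su}. They reach well beyond our setting, by much longer arguments. Both establish curious hard Lefschetz on the whole cohomology, and then construct an operator lowering both filtrations.

Several of our steps are borrowed. Relaxing the monodromy by a unipotent factor, stratifying by Bruhat cells, changing the unipotent variables as in Section \ref{sec2.2}, and testing the Lefschetz property on tori are ideas of Mellit \cite{Mellit}. What we add is that, for a suitable character of $\Gamma$, only the simplest Bruhat strata contribute. We therefore need none of his theorems, no decomposition of braid varieties, and no deformation of eigenvalues. Removing a flag by an Euler class is a device of Springer theory, used in this context in \cite[Section 8]{HMMS} and \cite{OA}. Killing an isotypic part by a connected group of symmetries follows Ng\^o \cite{Ngo} and \cite{HP}. Finally, the plan of determining $P_\bullet$ from a support bound, relative hard Lefschetz, and Betti numbers is that of \cite{dCHM,dCMS2}.

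\section{Moduli spaces and their variant cohomology}\label{sec1}

In the rest of the paper $n$ is prime. We fix $L\in\mathrm{Pic}^d(C)$ and put
\[
r=(n-1)(g-1),\qquad c=n(n-1)(g-1),\qquad m=r+c=(n^2-1)(g-1).
\]

\subsection{The two moduli spaces}
We use the setting of \cite{HT}. The points of $\MD$ are the stable Higgs bundles of rank $n$ with determinant $L$ and trace-free Higgs field. Taking characteristic polynomials defines the projective Hitchin map
\[
\pi:\MD\to\Lambda=\bigoplus_{i=2}^nH^0(C,\Omega_C^{\otimes i}),\qquad \dim\Lambda=m.
\]
Let $G=\SL_n$. Its center $Z$ is generated by $\zeta=e^{2\pi\sqrt{-1}d/n}\,\mathrm{Id}$. With $[a,b]=aba^{-1}b^{-1}$, we set
\[
\mu:G^{2g}\to G,\qquad (a_1,b_1,\dots,a_g,b_g)\mapsto\prod_{i=1}^g[a_i,b_i].
\]
Then $\MB$ is the quotient of $R=\mu^{-1}(\zeta)$ by the conjugation action of $\PGL_n$. Both moduli spaces are smooth of dimension $2m$.

\subsection{The action of $\Gamma$}
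The group $\Gamma$ acts on $\MD$ by tensor product, preserving the fibers of $\pi$. Under the non-abelian Hodge diffeomorphism this becomes the action of $\Gamma\simeq Z^{2g}$ on $\MB$ by multiplication of the $2g$ matrices. For a character $\kappa:\Gamma\to\BC^*$, a subscript $\kappa$ denotes the isotypic part of complex cohomology. Thus
\[
\Hv^*(\MB,\BC)=\bigoplus_{\kappa\neq1}H^*(\MB,\BC)_\kappa .
\]

\subsection{The perverse filtration}
By definition, $P_iH^k(\MD,\BQ)$ is the image of $H^{k-m}\big(\Lambda,{}^p\tau_{\leq i}(R\pi_*\BQ[m])\big)$. Let $\mathcal{P}_i$ be the variant summand of the perverse sheaf ${}^p\mathcal{H}^i(R\pi_*\BQ[m])$. The decomposition theorem \cite{BBD} gives
\begin{equation}\label{vij}
v^{i,j}:=\dim\mathrm{Gr}^P_i\Hv^{i+j}(\MD,\BQ)=\dim H^{j-m}(\Lambda,\mathcal{P}_i).
\end{equation}
Relative hard Lefschetz \cite{BBD}, applied to a $\Gamma$-invariant ample class, gives $\mathcal{P}_{m-i}\simeq\mathcal{P}_{m+i}$. Hence
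\begin{equation}\label{RHL}
v^{m-i,j}=v^{m+i,j}\qquad\text{for all }i,j.
\end{equation}

\subsection{A support bound}
For $a\in\Lambda$, let $C_a\to C$ be the spectral curve, and let $\mathrm{Prym}_a$ be the kernel of the norm map $\mathrm{Pic}^0(C_a)\to\mathrm{Pic}^0(C)$. This group acts on $\pi^{-1}(a)$ by tensor product, and $\Gamma$ acts through the pullback map $\Gamma\to\mathrm{Prym}_a$; see \cite[Section 6]{HP}. In prime rank, \cite[Corollary 1.3]{HP} reads as follows.

\begin{thm}[Hausel--Pauly]\label{HP}
The group $\mathrm{Prym}_a$ is connected, unless $a$ is the characteristic polynomial over $C$ of a trace-free holomorphic $1$-form on a connected cyclic \'etale cover $C'\to C$ of degree $n$.
\end{thm}

The next bound is the prime case of \cite[Proposition 1.4]{dCMS2}. We include a proof.

\begin{prop}\label{supp}
We have $v^{i,j}=0$ for $j<c$.
\end{prop}

\begin{proof}
There are finitely many covers $C'$ as in Theorem \ref{HP}, and on each the trace-free forms have dimension $g(C')-g=r$. So $\mathrm{Prym}_a$ is connected outside a closed subset of $\Lambda$ of dimension at most $r$. A connected group acts trivially on cohomology. By proper base change, the variant summand of $R\pi_*\BQ$ is supported on that subset, and so is each $\mathcal{P}_i$. A perverse sheaf with support of dimension at most $r$ has no cohomology sheaves in degrees below $-r$. Thus \eqref{vij} vanishes when $j-m<-r$.
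\end{proof}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorem 1.5]{dCMS2}}]\label{main}
Let $n$ be prime and $c=n(n-1)(g-1)$. The following hold for every $k$.
\begin{enumerate}
\item[(a)] On $\Hv^k(\MD,\BQ)$, the step $P_{k-c-1}$ is zero and the step $P_{k-c}$ is the whole space.
\item[(b)] On $\Hv^k(\MB,\BQ)$, the step $W_{2(k-c)-1}$ is zero and the step $W_{2(k-c)}$ is the whole space.
\end{enumerate}
\end{thm}

The proof is completed in Section \ref{sec3}. Theorem \ref{thm0.2} follows, because on $\Hv^k$ all three terms of \eqref{PW} are zero for $i<k-c$ and are everything for $i\geq k-c$. The cohomology for $\GL_n$ is the tensor product of $H^*(\MD,\BQ)^\Gamma$ with the cohomology for $\GL_1$, compatibly with both filtrations. Hence $P=W$ for $\GL_n$ is equivalent to $P=W$ on the invariant part; see the discussion after \cite[Theorem 0.2]{dCMS1}. This gives the equivalence in Theorem \ref{thm0.1}, and the genus $2$ case follows from \cite[Theorem 0.2]{dCMS1}.

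\section{Triangular representations}\label{sec2}

In this section we prove Theorem \ref{gen}. Cohomology has complex coefficients.

\subsection{Setup}
Write $B=TU$, with $T$ diagonal and $U$ unipotent, and put $\overline{B}=B/Z$. Let $N$ be the normalizer of $T$ in $G$, so that $N/T=\mathfrak{S}_n$. We consider
\[
X=\mu^{-1}(\zeta U)\supset R,\qquad
X'=\{\text{tuples in $X$ with all entries except $b_1$ in $B$}\},
\]
where no condition is placed on $b_1$. The subset $X'$ is closed in $X$. Both are stable under the commuting actions of $\Gamma$ and $\overline{B}$.

Every tuple in $X$ acts irreducibly on $\BC^n$. Indeed, on an invariant subspace of dimension $k$ the product of commutators has determinant $1=e^{2\pi\sqrt{-1}dk/n}$, so $n$ divides $k$. On irreducible tuples, $\PGL_n$ acts freely and properly, and $\mu$ is a submersion \cite[Section 3.7]{Goldman}. Hence $X\to X/\overline{B}$ is a principal bundle of complex manifolds.

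Until Section \ref{sec2.5} we work with the single character
\[
\kappa:\Gamma=Z^{2g}\to Z\subset\BC^*
\]
given by projection to the factor which multiplies $a_1$.

\subsection{A vanishing theorem}\label{sec2.2}

\begin{prop}\label{van}
We have $H^*_c(X\smallsetminus X')_\kappa=0$.
\end{prop}

For $w=(\alpha_1,\beta_1,\dots,\alpha_g,\beta_g)\in\mathfrak{S}_n^{2g}$, let $X_w\subset X$ be the stratum where $a_i\in B\alpha_iB$ and $b_i\in B\beta_iB$ for all $i$. Let $N_w\subset N^{2g}$ be the preimage of $w$. The torus $T^{2g}$ acts on $N_w$ by left multiplication. Moving diagonal factors to the left gives
\begin{equation}\label{equiv}
\mu(t\nu)=\delta(t)\,\mu(\nu),\qquad t=(s_1,t_1,\dots,s_g,t_g)\in T^{2g},\quad \nu\in N_w,
\end{equation}
where $\delta:T^{2g}\to T$ is the homomorphism
\begin{equation}\label{delta}
\delta(t)=\prod_{i=1}^g\sigma_i\left(\frac{s_i}{(\alpha_i\beta_i\alpha_i^{-1})(s_i)}\cdot\frac{\alpha_i(t_i)}{[\alpha_i,\beta_i](t_i)}\right),
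\qquad \sigma_i=\prod_{j<i}[\alpha_j,\beta_j].
\end{equation}
The group $K=\ker\delta$ contains $\Gamma$. Let $K^0$ be its identity component.

\begin{lem}\label{lem1}
If $H^*_c(X_w)_\kappa\neq0$, then $\kappa$ is trivial on $\Gamma\cap K^0$.
\end{lem}

\begin{proof}
Let $\widetilde{X}_w$ be the variety of points of $X_w$ together with factorizations
\[
a_i=u_{i1}x_iu_{i2},\quad b_i=u_{i3}y_iu_{i4},\qquad u_{ij}\in U,\quad \nu=(x_i,y_i)_i\in N_w .
\]
The group $\Gamma$ acts on it through $\nu$. By the Bruhat decomposition, $\widetilde{X}_w\to X_w$ is an equivariant bundle of affine spaces. Hence $H^*_c(\widetilde{X}_w)_\kappa\neq0$. As $K^0$ is connected, it is enough to extend the action of $\Gamma$ on $\widetilde{X}_w$ to $K$.

With $u_{0,3}=1$, put
\[
v_{i1}=u_{i-1,3}^{-1}u_{i1},\qquad v_{i2}=u_{i2}u_{i3},\qquad v_{i3}=u_{i4}u_{i2}^{-1},\qquad v_{i4}=u_{i1}^{-1}u_{i4}^{-1}.
\]
This is an automorphism of the variety $U^{4g}$, since for $i=1,2,\dots,g$ we can solve in turn for $u_{i1},u_{i4},u_{i2},u_{i3}$. The equation of $\widetilde{X}_w$ becomes
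\[
\prod_{i=1}^g v_{i1}\,x_i\,v_{i2}\,y_i\,v_{i3}\,x_i^{-1}\,v_{i4}\,y_i^{-1}\in\zeta U .
\]
Let $p_{ij}\in N$ be the product of the letters $x_l^{\pm1},y_l^{\pm1}$ to the left of $v_{ij}$ in this word, and set $z_{ij}=p_{ij}v_{ij}p_{ij}^{-1}$. Since $T$ normalizes $U$, the group $U_{ij}=p_{ij}Up_{ij}^{-1}$ depends only on $w$. Therefore
\[
\widetilde{X}_w\simeq\Big\{(z,\nu)\in\Big(\prod_{i,j}U_{ij}\Big)\times N_w:\ z_{11}z_{12}\cdots z_{g4}\cdot\mu(\nu)\in\zeta U\Big\},
\]
and $\Gamma$ still acts through $\nu$ alone. By \eqref{equiv}, the rule $t\cdot(z,\nu)=(z,t\nu)$ defines the required action of $K$.
\end{proof}

\begin{lem}\label{lem2}
If $\kappa$ is trivial on $\Gamma\cap K^0$, then all entries of $w$ other than $\beta_1$ are trivial.
\end{lem}

\begin{proof}
Written additively, formula \eqref{delta} defines a linear map $D:(\BZ^n)^{2g}\to\BZ^n$. Its complexification kills tuples of multiples of $\mathbf{1}=(1,\dots,1)$, and restricts to the differential of $\delta$. For $\lambda\in\BZ^n$ with coordinate sum $|\lambda|$, put $\chi(\lambda)=e^{2\pi\sqrt{-1}|\lambda|/n}$.

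Suppose that $D(\lambda_1,\dots,\lambda_{2g})=0$. Then the path
\[
\tau\mapsto\Big(\exp\big(2\pi\sqrt{-1}\,\tau\,(\tfrac{|\lambda_l|}{n}\mathbf{1}-\lambda_l)\big)\Big)_{1\leq l\leq 2g},\qquad 0\leq\tau\leq1,
\]
lies in $K$ and joins the identity to $(\chi(\lambda_l))_l\in\Gamma$. By hypothesis, $\chi(\lambda_1)=1$. So the character $(\lambda_l)_l\mapsto\chi(\lambda_1)$ factors through the image of $D$. Since $\BC^*$ is divisible, there is a homomorphism $\theta:\BZ^n\to\BC^*$ with
\begin{equation}\label{theta}
\theta\big(D(\lambda_1,\dots,\lambda_{2g})\big)=\chi(\lambda_1)\qquad\text{for all }\lambda_1,\dots,\lambda_{2g}\in\BZ^n .
\end{equation}

For $\sigma\in\mathfrak{S}_n$ we write $\theta\sigma$ for $\theta\circ\sigma$; note that $\chi\sigma=\chi$. Put $\theta_i=\theta\sigma_i$, $\chi_1=\chi$, and $\chi_i=1$ for $i\geq2$. On the two factors with index $i$ in \eqref{delta}, the identity \eqref{theta} says that
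\begin{equation}\label{two}
\theta_i\alpha_i\beta_i\alpha_i^{-1}=\chi_i^{-1}\cdot\theta_i,\qquad
\theta_i\alpha_i=\theta_i\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}.
\end{equation}
Composing the first equation with $\alpha_i$ gives $\theta_i\alpha_i\beta_i=\chi_i^{-1}\cdot\theta_i\alpha_i$. Composing the second with $\beta_i$, and using the first, gives $\theta_i\alpha_i\beta_i=\chi_i^{-1}\cdot\theta_i$. Hence
\begin{equation}\label{fix}
\theta_i\alpha_i=\theta_i,\qquad \theta_i\beta_i=\chi_i^{-1}\cdot\theta_i .
\end{equation}
The second equation of \eqref{two} now reads $\theta_i=\theta_{i+1}$, so $\theta_i=\theta$ for all $i$.

Since $\theta\beta_1=\chi^{-1}\cdot\theta$, the set of values of $\theta$ on the standard basis is stable under multiplication by a primitive $n$-th root of unity. These $n$ values are therefore distinct, and no nontrivial permutation fixes $\theta$. The lemma follows from \eqref{fix}.
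\end{proof}

\begin{proof}[Proof of Proposition \ref{van}]
The variety $X\smallsetminus X'$ is the union of the $\Gamma$-stable strata $X_w$ for which some entry of $w$ other than $\beta_1$ is nontrivial. By Lemmas \ref{lem1} and \ref{lem2}, each of them has $H_c^*(X_w)_\kappa=0$. Ordering the strata by the total length of $w$ gives a filtration by closed subsets, and we conclude by the long exact sequences for $H^*_c$.
\end{proof}

\subsection{The flag bundle}
The projection $p:F=R/\overline{B}\to\MB$ is a fiber bundle with fiber $G/B$. Consider the closed subset $F'=(R\cap X')/\overline{B}$ of $F$. It is proper over $\MB$.

\begin{prop}\label{inj}
The pullback $H^*_c(\MB)_\kappa\to H^*_c(F')_\kappa$ is injective.
\end{prop}

\begin{proof}
Let $Y=(X\smallsetminus X')/\overline{B}$. Since $\overline{B}$ is connected and commutes with $\Gamma$, there is a Leray spectral sequence
\[
H^i_c(Y)_\kappa\otimes H^j_c(\overline{B})\ \Longrightarrow\ H^{i+j}_c(X\smallsetminus X')_\kappa .
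\]
If $H^*_c(Y)_\kappa$ were nonzero, the nonzero term with $i$ and $j$ both maximal would survive. So Proposition \ref{van} gives $H^*_c(Y)_\kappa=0$.

As $\mu$ is a submersion, the normal bundle of $F$ in $X/\overline{B}$ is associated with the $\overline{B}$-module $\mathrm{Lie}\,U\simeq(\mathrm{Lie}\,G/\mathrm{Lie}\,B)^\vee$. It is thus the relative cotangent bundle of $p$. Since $G/B$ has Euler characteristic $n!$, the Euler class $e$ of this bundle satisfies
\begin{equation}\label{euler}
p_*(e\cup p^*\xi)=\pm\, n!\,\xi,\qquad \xi\in H^*_c(\MB).
\end{equation}

Now let $\xi\in H^*_c(\MB)_\kappa$ pull back to zero on $F'$. Then $p^*\xi$ is the extension by zero of a class $\xi'\in H^*_c(F\smallsetminus F')_\kappa$. For the closed embedding $\iota:F\smallsetminus F'\hookrightarrow Y$, the Gysin image $\iota_*\xi'$ lies in $H^*_c(Y)_\kappa=0$. Hence $e\cup\xi'=\iota^*\iota_*\xi'=0$. Extending by zero gives $e\cup p^*\xi=0$, and $\xi=0$ by \eqref{euler}.
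\end{proof}

\subsection{A normal form}
Let $S$ be the set of $s\in T$ which are conjugate to $\zeta^{-1}s$. The eigenvalues of such an $s$ form a coset of the group of $n$-th roots of unity. So they are distinct, and $\det s=1$ shows that $S$ is finite. For each $s\in S$, choose $y_s\in N$ with $y_ssy_s^{-1}=\zeta^{-1}s$. Its image in $\mathfrak{S}_n$ is an $n$-cycle.

\begin{lem}\label{normal}
We have $F'\simeq S\times B^{2g-2}$. On the component indexed by $s$, the map $p$ is a proper algebraic morphism $f_s:B^{2g-2}\to\MB$ satisfying
\begin{equation}\label{torus}
f_s(h)=[(s,y_s,h)]\qquad\text{for }h\in T^{2g-2}.
\end{equation}
\end{lem}

\begin{proof}
For $h=(a_2,b_2,\dots,a_g,b_g)\in B^{2g-2}$, put $u(h)=\prod_{i\geq2}[a_i,b_i]\in U$. The points of $R\cap X'$ are the triples $(a,b,h)\in B\times G\times B^{2g-2}$ with
\begin{equation}\label{rel}
bab^{-1}=\zeta^{-1}u(h)\,a .
\end{equation}
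Comparing eigenvalues shows that the diagonal part $s$ of $a$ lies in $S$.

Since $s$ has distinct eigenvalues, $v\mapsto vsv^{-1}$ is an isomorphism of varieties $U\to Us$. We use this twice. First, conjugating the triple by a unique element of $U$, we arrange that $a=s$. Second, we write $u(h)s=v(h)\,s\,v(h)^{-1}$ for a unique morphism $v:B^{2g-2}\to U$, which is equivariant for conjugation by $T$. Then \eqref{rel} says exactly that $v(h)^{-1}b\in y_sT$.

The fixed subgroup of an $n$-cycle in $T$ is $Z$. So $t\mapsto y_s^{-1}ty_st^{-1}$ is an isomorphism $T/Z\to T$, and $T/Z$ acts simply transitively on $y_sT$ by conjugation. Thus each point of $R\cap X'$ is carried to the form $(s,v(h)y_s,h)$ by a unique element of $\overline{B}$, which depends algebraically on the point. This gives the isomorphism, with $f_s(h)=[(s,v(h)y_s,h)]$. For $h\in T^{2g-2}$ we have $u(h)=v(h)=1$.
\end{proof}

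\subsection{Proof of Theorem \ref{gen}}\label{sec2.5}
By Lemma \ref{normal}, the Poincar\'e dual of Proposition \ref{inj} gives
\begin{equation}\label{span}
H^*(\MB)_{\kappa^{-1}}\subset\sum_{s\in S}\mathrm{Im}(f_{s*}).
\end{equation}
The mapping class group of $C$ minus an open disk acts on the free group on $a_1,b_1,\dots,a_g,b_g$, fixing $\prod_i[a_i,b_i]$. It therefore acts on $\MB$ by algebraic automorphisms normalizing $\Gamma$. The induced action on $\Gamma=H^1(C,Z)$ is the standard one, through a surjection onto $\mathrm{Sp}_{2g}(\BZ)$ \cite[Chapter 6]{FM}. As $n$ is prime, it is transitive on the nontrivial characters of $\Gamma$.

For each nontrivial character, choose a mapping class $\phi$ carrying $H^*(\MB)_{\kappa^{-1}}$ onto the corresponding isotypic part. By \eqref{span}, the morphisms
\begin{equation}\label{maps}
f=\phi\circ f_s,\qquad s\in S,
\end{equation}
have the required property over $\BC$, and hence over $\BQ$. \qed

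\begin{rmk}
Primality was used in this section only for the transitivity. In any rank coprime to $d$, the same proof applies to the isotypic parts of the characters of order exactly $n$, which form a single orbit.
\end{rmk}

\section{Perversity and weights}\label{sec3}

We now deduce Theorem \ref{main}. The variety $B^{2g-2}$ is the product of the torus $T^{2g-2}$, of dimension $2r$, with an affine space of dimension $c$. Its dimension is therefore $2m-c$. Compose the Gysin maps of the morphisms \eqref{maps} with the projection to the variant part. By Theorem \ref{gen}, we obtain for every $k$ a surjection
\begin{equation}\label{surj}
\bigoplus_f H^{k-2c}(B^{2g-2},\BQ)(-c)\twoheadrightarrow\Hv^k(\MB,\BQ).
\end{equation}

\subsection{An inequality}
Write $b_k=\dim\Hv^k(\MB,\BQ)=\dim\Hv^k(\MD,\BQ)$.

\begin{prop}\label{ineq}
We have $b_{m+c+l}\leq b_{m+c-l}$ for all $l\geq0$.
\end{prop}

\begin{proof}
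A point of $\MB$ defines a representation $\rho:\pi_1(C)\to\PGL_n$, and the tangent space there is $H^1(C,\mathrm{Ad}\,\rho)$. By Goldman \cite{Goldman}, the cup product and the trace form define a closed holomorphic $2$-form $\omega$ on $\MB$. By construction it is invariant under $\Gamma$ and under mapping classes. Let $\eta\in H^2(\MB,\BC)$ be its class.

We compute the pullback of $\omega$ to the torus \eqref{torus}. Let $C_0\subset C$ be the open complement of the first handle. Along this torus the monodromy on the first handle is fixed, and the monodromy on $C_0$ is diagonal. So the constant local system $\mathrm{Lie}\,T$ is contained in $\mathrm{Ad}\,\rho|_{C_0}$, and the differential of \eqref{torus} is extension by zero,
\[
(\mathrm{Lie}\,T)^{2g-2}=H^1_c(C_0,\mathrm{Lie}\,T)\longrightarrow H^1(C,\mathrm{Ad}\,\rho).
\]
This map respects cup products. Hence, for every $f$ in \eqref{maps},
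\[
f^*\omega|_{T^{2g-2}}=\pm\sum_{i=2}^g\mathrm{tr}\big(a_i^{-1}da_i\wedge b_i^{-1}db_i\big),
\]
where $a_i,b_i\in T$ are the matrix coordinates. This form is translation invariant and nondegenerate. The ring $H^*(B^{2g-2},\BC)=H^*(T^{2g-2},\BC)$ is the exterior algebra on the $2r$-dimensional space of invariant holomorphic $1$-forms. By symplectic linear algebra,
\[
(f^*\eta)^l:H^{r-l}(B^{2g-2},\BC)\xrightarrow{\ \simeq\ }H^{r+l}(B^{2g-2},\BC).
\]

By the projection formula and the $\Gamma$-invariance of $\eta$, the surjections \eqref{surj} intertwine the classes $f^*\eta$ with $\eta$. Since $r+2c=m+c$, it follows that
\[
\eta^l:\Hv^{m+c-l}(\MB,\BC)\to\Hv^{m+c+l}(\MB,\BC)
\]
is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{main} (a)}
The symmetry \eqref{RHL} gives $\sum_{i,j}(i-m)v^{i,j}=0$. Since $b_k=\sum_{i+j=k}v^{i,j}$, Proposition \ref{ineq} yields
\[
\sum_{i,j}(j-c)\,v^{i,j}=\sum_{i,j}(i+j-m-c)\,v^{i,j}=\sum_{l>0}l\,(b_{m+c+l}-b_{m+c-l})\leq0 .
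\]
By Proposition \ref{supp}, every term of the first sum is non-negative. Hence $v^{i,j}=0$ for $j\neq c$. In other words, $\mathrm{Gr}^P_i\Hv^k(\MD,\BQ)=0$ unless $i=k-c$. \qed

\subsection{Proof of Theorem \ref{main} (b)}
The maps $f$ are proper algebraic morphisms of smooth varieties, and $\Gamma$ acts algebraically. So \eqref{surj} is a morphism of mixed Hodge structures. The group $H^j$ of a torus is pure of type $(j,j)$. Hence the source of \eqref{surj} is pure of type $(k-c,k-c)$, and so is its quotient $\Hv^k(\MB,\BQ)$. \qed

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{dCHM} M. A. de Cataldo, T. Hausel, and L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. 175 (2012), 1329--1407.

\bibitem{dCMS1} M. A. de Cataldo, D. Maulik, and J. Shen, \emph{Hitchin fibrations, abelian surfaces, and the $P=W$ conjecture}, J. Amer. Math. Soc. 35 (2022), 911--953.

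\bibitem{dCMS2} M. A. de Cataldo, D. Maulik, and J. Shen, \emph{On the $P=W$ conjecture for $\SL_n$}, Selecta Math. (N.S.) 28 (2022), Paper No. 90; arXiv:2002.03336.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{Goldman} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984), 200--225.

\bibitem{GWZ} M. Groechenig, D. Wyss, and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020), 505--596.

\bibitem{HMMS} T. Hausel, A. Mellit, A. Minets, and O. Schiffmann, \emph{$P=W$ via $\mathcal{H}_2$}, arXiv:2209.05429.

\bibitem{HP} T. Hausel and C. Pauly, \emph{Prym varieties of spectral covers}, Geom. Topol. 16 (2012), 1609--1638.

\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, with an appendix by N. Katz, Invent. Math. 174 (2008), 555--624.

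\bibitem{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003), 197--229.

\bibitem{Markman} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002), 61--82.

\bibitem{MS1} D. Maulik and J. Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, Forum Math. Pi 9 (2021), e8.

\bibitem{MS2} D. Maulik and J. Shen, \emph{The $P=W$ conjecture for $\GL_n$}, Ann. of Math. 200 (2024), 529--556.

\bibitem{Mellit} A. Mellit, \emph{Toric stratifications of character varieties}, Publ. Math. IH\'ES (2025); earlier version: \emph{Cell decompositions of character varieties}, arXiv:1905.10685.

\bibitem{Mereb} M. Mereb, \emph{On the $E$-polynomials of a family of $\SL_n$-character varieties}, Math. Ann. 363 (2015), 857--892.

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

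\bibitem{OA} OpenAI, \emph{$P=W$ in composite rank for fixed determinant}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Shende} V. Shende, \emph{The weights of the tautological classes of character varieties}, Int. Math. Res. Not. (2017); arXiv:1411.4975.

\bibitem{Su} T. Su, \emph{The $P=W$ conjecture for reductive groups}, arXiv:2611.39492.

\end{thebibliography}

\end{document}
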